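\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\let\epsilon\varepsilon

\title[Universality for the Hessian--Schatten total variation]{Universality of Solutions of Linear Inverse Problems with Hessian--Schatten Total Variation}
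\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solutions of linear inverse problems regularized by the Hessian--Schatten total variation (HTV) with the nuclear norm. We prove that, in every dimension $n\ge2$, they obey no sparsity constraint. Every $W^{2,1}$ function is a limit, in the HTV norm, of unique solutions of problems with a single weak$^*$ continuous measurement. With a single $C_c^\infty$ kernel, the unique solution can coincide with a given smooth uniformly convex function on a ball, outside a set of arbitrarily small measure. As a consequence of the first result, the extremal points of the HTV unit ball form a dense $G_\delta$ subset of the unit sphere in the norm topology, and every point of the open ball is a convex combination of two of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a linear inverse problem, one recovers a function from finitely many linear measurements $\nu_1,\dots,\nu_M$ and data $y\in\RR^M$. The variational approach selects a solution of
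\begin{equation}\label{eq:pb}
\min\{\mathcal R(u):\ \langle\nu_i,u\rangle=y_i\text{ for }i=1,\dots,M\},
\end{equation}
or of a penalized version of it, where $\mathcal R$ is a seminorm. Representer theorems \cite{Boyer,BC} state that, under suitable assumptions and modulo the null space of $\mathcal R$, some solution is a combination of at most $M$ extremal points of the ball $\{\mathcal R\le1\}$. Their usefulness depends on how special these points are. For the total variation they are multiples of indicator functions \cite{BC}. For the second-order total variation on an interval they are linear splines with one knot \cite{UFW}.

A natural extension of the latter to several variables is the Hessian--Schatten total variation \cite{LWU,ACU}. It is the total variation of the distributional Hessian, measured in the nuclear norm, and it is finite on Demengel's space of functions with bounded Hessian \cite{Dem}. Since the nuclear norm favours matrices of low rank, HTV is expected to favour functions that are close to continuous and piecewise linear (CPWL).

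Ambrosio, Aziznejad, Brena and Unser \cite{AABU} posed the problem of identifying the solutions of \eqref{eq:pb} for this regularizer. They proved that CPWL functions are dense in energy on the square, and deduced that all extremal points lie in the $L^1$ closure $\overline\EE$ of the CPWL ones. Ambrosio, Brena and Conti \cite{ABC} extended the density theorem to all dimensions. They also showed that the cone $(1-|x|)_+$ is extremal, and asked whether it is exposed. Bredies, Iglesias and Walter \cite{BIW} found unexpected extremal points for vectorial total variations, and pointed out that a very large set of extremal points would weaken the representer theorems. In a related setting, Johansen \cite{Joh} and Bronshtein \cite{Bro} proved that extremal convex functions of several variables are dense among convex functions for locally uniform convergence.

Approximation in $L^1$ or in energy says little about the structure of a Hessian: CPWL functions approximate everything in these senses. We work instead with the HTV \emph{norm}, in which CPWL functions stay far from smooth ones, and with actual solutions of \eqref{eq:pb}. For $n\ge2$ we prove the following.
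\begin{enumerate}
\item Every $W^{2,1}$ function is arbitrarily close in norm to the unique solution of a problem \eqref{eq:pb} with $M=1$ (Theorem \ref{thm:main}).
\item One $C_c^\infty$ kernel suffices to reproduce a smooth uniformly convex function exactly, on all but a small part of a ball (Theorem \ref{thm:smooth}). Thus smooth measurements do not force the Hessian to have low rank.
\item The generic point of the unit sphere is extremal, and every function with bounded Hessian is a linear combination of two extremal points. Moreover, $\overline\EE$ is the whole ball (Theorem \ref{thm:ext}).
\end{enumerate}
Therefore, as soon as $M\geq2$, being a linear combination of $M$ extremal points is no restriction at all. Any structure theorem for HTV solutions has to use specific properties of the measurements.

The main obstacle is that the nuclear norm has large flat faces. We show that a measurement can be slightly perturbed, by oscillations on thin strips, so that the nuclear norm acts as a strictly convex norm would. This is combined with the Br\o ndsted--Rockafellar theorem and a Baire category argument. The use of laminates together with Baire category is familiar from the theory of differential inclusions \cite{Kir}; here the oscillations occur in both the function and the dual field.

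Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:HS} studies an auxiliary strictly convex variation. The main theorem is proved in Section \ref{sec:main}. Smooth kernels are treated in Section \ref{sec:smooth} and extremal points in Section \ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and $\Omega\subseteq\RR^n$ is a bounded connected open set with Lipschitz boundary.

\subsection{Schatten norms}
On the space $\Sym$ of symmetric $n\times n$ matrices we use the product $A\cdot B=\operatorname{tr}(AB)$ and the Schatten norms $|A|_p$, that is, the $\ell^p$ norms of the eigenvalues. They satisfy $|A|_\infty\le|A|_2\le|A|_1\le\sqrt n|A|_2$, and they agree on matrices of rank one. We set
\[
K:=\{S\in\Sym:|S|_\infty\le1\},\qquad e_S(B):=|B|_1-S\cdot B\quad\text{for }S\in K.
\]
The function $e_S(B)$ is affine in $S$, sublinear in $B$, and satisfies $0\le e_S(B)\le2|B|_1$. It vanishes if and only if $S$ is the identity on the positive eigenspaces of $B$ and minus the identity on the negative ones. Let $\sgn A$ be obtained from $A$ by replacing each eigenvalue with its sign ($0$ is left unchanged), and let $P$ be the orthogonal projection onto $\ker A$. Then
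\begin{equation}\label{eq:N}
N(A):=\{S\in K:e_S(A)=0\}=\{\sgn A+PSP:S\in K\}.
\end{equation}
Also, $e_{\sgn A}(B)=0$ implies that $B$ vanishes on $\ker A$.

\subsection{Hessian--Schatten total variation and measurements}
Let $\YY$ be the space of $u\in L^1(\Omega)$ whose distributional Hessian $\D^2u$ is a finite measure, modulo affine functions. We write $|\D^2_pu|$ for the total variation of $\D^2u$ with respect to $|\cdot|_p$, and
\[
\|u\|:=|\D_1^2u|(\Omega),\qquad \|u\|_2:=|\D^2_2u|(\Omega).
\]
The first norm is the HTV. Its closed unit ball and unit sphere are $\BB$ and $\SSS$. The closed unit ball of the second norm is $\BB_2$, and $\hat u:=u/\|u\|_2$ for $u\ne0$. The distance in $L^1(\Omega)$ modulo affine functions is denoted by $d$.

By the Poincar\'e and Rellich theorems, bounded sequences in $\YY$ have subsequences converging in $W^{1,1}(\Omega)$ modulo affine functions. Hence $\D^2$ identifies $\YY$ with a subspace of $C_0(\Omega;\Sym)^*$ whose unit ball is weak$^*$ compact. By the Krein--\v Smulian theorem this subspace is weak$^*$ closed. So $\YY=\XX^*$, where $\XX$ is a quotient of $C_0(\Omega;\Sym)$. The class $[\sigma]\in\XX$ of a field $\sigma$ acts by
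\[
\langle\sigma,u\rangle:=\int_\Omega\sigma\cdot\dd\D^2u .
\]
The norm of $\XX$ is the quotient norm of $\sup|\sigma|_\infty$. The quotient norm of $\sup|\sigma|_2$ is likewise predual to $\|\cdot\|_2$. On bounded subsets of $\YY$, the weak$^*$ topology is induced by $d$.

We call the elements of $\XX$ \emph{measurements}. They are exactly the linear functionals on $\YY$ that are $d$-continuous on $\BB$. They include the kernels $\dv\dv\sigma$ with $\sigma\in C_c^\infty(\Omega;\Sym)$, which are dense in $\XX$.

Positively $1$-homogeneous functions of a measure are defined as usual through its polar decomposition \cite{AFP}. For $\sigma\in C_0(\Omega;K)$, and for $\rho\in C_0(\Omega;\Sym)$ with $|\rho|_2\le1$, we define the two excesses
\[
E_\sigma(u):=\|u\|-\langle\sigma,u\rangle=\int_\Omega e_\sigma(\mathrm d\D^2u),\qquad
\Theta_\rho(u):=\|u\|_2-\langle\rho,u\rangle.
\]
Both are nonnegative, sublinear, weak$^*$ lower semicontinuous and $2$-Lipschitz for $\|\cdot\|$. Whenever we write $\Theta_\rho$, it is understood that $|\rho|_2\le1$.

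We use two known facts. By Alberti's theorem \cite{Alb}, the polar of the singular part of $\D^2u$ has rank one. By strict convexity \cite[Lemma 15]{AABU},
\begin{equation}\label{eq:rigid}
\|u+v\|_2=\|u\|_2+\|v\|_2\quad\Longrightarrow\quad \D^2u=\lambda\,\D^2(u+v)
\end{equation}
for some Borel function $\lambda$ with values in $[0,1]$.

\subsection{Convex analysis}
For $\nu\in\XX$ let
\[
F(\nu):=\{u\in\BB:\langle\nu,u\rangle=\|\nu\|\}.
\]
This set is nonempty, convex and weak$^*$ compact, and it lies in $\SSS$ if $\nu\ne0$. If $\nu_j\to\nu$ in norm, every weak$^*$ limit of points $u_j\in F(\nu_j)$ belongs to $F(\nu)$. The next lemma is the Br\o ndsted--Rockafellar theorem \cite{BR}, applied to the norm of $\XX$.

\begin{lem}\label{lem:BR}
Let $\nu\in\XX$, $g\in\BB$ and $\alpha,\beta>0$ satisfy $\|\nu\|-\langle\nu,g\rangle\le\alpha\beta$. Then there are $\nu'\in\XX$ and $g'\in F(\nu')$ with $\|\nu'-\nu\|\le\alpha$ and $\|g'-g\|\le\beta$.
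\end{lem}

We also need a standard refinement of Choquet's lemma on slices.

\begin{lem}\label{lem:slice}
Let $g\in\ext(\BB_2)$, let $Z\subseteq\BB_2\setminus\{g\}$ be nonempty and weak$^*$ compact, and let $\gamma\in(0,1)$. Then there is $\rho\in C_0(\Omega;\Sym)$ with $|\rho|_2\le1$ such that
\[
m:=1-\max_{u\in Z}\langle\rho,u\rangle>0\qquad\text{and}\qquad\Theta_\rho(g)<\gamma m .
\]
\end{lem}
\begin{proof}
By Milman's theorem, $g$ is not in the weak$^*$ closed convex hull $Z'$ of $Z$. By extremality, it is not in the compact convex set $(1-\gamma)\BB_2+\gamma Z'$ either. Separate $g$ strictly from this set by an element of $\XX$. Choose a representative $\rho$ for which $\sup|\rho|_2$ is close enough to the quotient norm, and normalize it. We get $1\ge\langle\rho,g\rangle>1-\gamma+\gamma(1-m)$, which gives both claims.
\end{proof}

\subsection{Thin connected sets}
\begin{lem}\label{lem:net}
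Let $V\subseteq\RR^n$ be open and connected, $\mu$ a finite Borel measure on $V$, and $\epsilon>0$. There is a connected open set $U\subseteq V$ with $\mu(U)<\epsilon$ which is dense in the intersection of $V$ with each line parallel to the first axis.
\end{lem}
\begin{proof}
Choose a countable dense $I\subseteq\RR$ such that $\Sigma:=\{x\in V:x_1\in I\text{ or }x_2\in I\}$ is $\mu$-negligible. The intersection of $\Sigma$ with any open coordinate cube in $V$ is connected and dense in the cube, so $\Sigma$ is connected. Take an open neighbourhood of $\Sigma$ of measure less than $\epsilon$, and let $U$ be its component containing $\Sigma$.
\end{proof}

\section{The Hilbert--Schmidt Variation}\label{sec:HS}

Both results of this section rest on one identity. Let $f$ be smooth, with $A:=\nabla^2f$ invertible on an open set $O$. Suppose that $\D^2u=\lambda A+R$ on $O$, where $\lambda$ is a scalar measure and $R$ a matrix-valued one. The symmetry of third derivatives gives $A_{il}\partial_k\lambda-A_{ik}\partial_l\lambda=\partial_lR_{ik}-\partial_kR_{il}$. Contracting with $A^{-1}$, we obtain
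\begin{equation}\label{eq:const}
(n-1)\,\partial_k\lambda=\sum_{i,l}(A^{-1})_{il}\,(\partial_lR_{ik}-\partial_kR_{il})\qquad\text{in }O.
\end{equation}

\subsection{Extremal polynomials}
Let $\mathcal P$ be the set of polynomials $f$ such that $\det\nabla^2f\not\equiv0$ and all fibres of $\nabla f$ are finite.

\begin{lem}\label{lem:poly}
The set $\mathcal P$ is dense in $W^{2,1}(\Omega)$, and $\hat f\in\ext(\BB_2)$ for every $f\in\mathcal P$.
\end{lem}
\begin{proof}
Polynomials are dense in $W^{2,1}(\Omega)$. Given a polynomial $q$, let $f=q+t\sum_ix_i^N$ with $t>0$ and $N>\max\{\deg q,2\}$. The leading term of $\det\nabla^2f$ is a nonzero multiple of $\prod_ix_i^{N-2}$. The extension of $\nabla f$ to $\mathbb C^n$ is proper, so its fibres are compact algebraic sets, hence finite. Thus $f\in\mathcal P$, and density follows by letting $t\to0$.

Now let $f\in\mathcal P$ and $f=u+v$ with $\|f\|_2=\|u\|_2+\|v\|_2$. By \eqref{eq:rigid}, $\D^2u=\lambda\nabla^2f\,\LL^n$ with $0\le\lambda\le1$, so $\nabla u$ is continuous. By \eqref{eq:const}, $\lambda$ is locally constant outside $\Sigma:=\{\det\nabla^2f=0\}$.

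Consider a point near which $\Sigma$ is a smooth hypersurface, and let $\lambda_\pm$ be the values on its two sides. On each side $\nabla u-\lambda_\pm\nabla f$ is constant. Hence $(\lambda_+-\lambda_-)\nabla f$ is constant on a piece of $\Sigma$, and $\lambda_+=\lambda_-$ because the fibres are finite. The remaining points of $\Sigma$ form a closed semialgebraic set of dimension at most $n-2$, which does not disconnect $\Omega$. Therefore $\lambda$ is a.e.\ constant, and $u$ is a multiple of $f$ in $\YY$.
\end{proof}

\subsection{From strict to strong convergence}
The next proof follows Allard's strong constancy lemma \cite{All}, as used by De Philippis and Rindler \cite{DPR}.

\begin{lem}\label{lem:strong}
Let $f\in\mathcal P$. If $u_j\to f$ weakly$^*$ and $\|u_j\|_2\to\|f\|_2$, then $\|u_j-f\|\to0$.
\end{lem}
\begin{proof}
Let $A=\nabla^2f$ and $O=\Omega\cap\{\det A\ne0\}$. The assumptions imply that $|\D_2^2u_j|\to|A|_2\LL^n$ in duality with $C_b(\Omega)$. On $O$, define
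\[
\lambda_j:=|A|_2^{-1}|\D^2_2u_j|,\qquad R_j:=\D^2u_j-\lambda_jA,\qquad \hat A:=A/|A|_2.
\]
Let $M_j$ be the polar of $\D^2u_j$ for the norm $|\cdot|_2$, and fix a nonnegative $\varphi\in C_c^\infty(O)$. Then
\[
\int\varphi\,|M_j-\hat A|_2^2\dd|\D_2^2u_j|=2\int\varphi\dd|\D^2_2u_j|-2\int\varphi\,\hat A\cdot\dd\D^2u_j\longrightarrow0.
\]
By Cauchy--Schwarz, $R_j\to0$ in total variation on compact subsets of $O$.

Set $\mu_j:=\varphi(\lambda_j-\LL^n)$, so that $\mu_j\to0$ weakly$^*$. By \eqref{eq:const}, $\nabla\mu_j=\dv S_j+T_j$, where $S_j,T_j$ are measures supported in $\operatorname{supp}\varphi$, with $S_j\to0$ in total variation and $T_j\to0$ weakly$^*$. We claim that $\mu_j\to0$ in total variation.

Mollify at scales tending to zero so fast that the total variation of $\mu_j$ decreases by a factor at most $2$. We may then assume that $\mu_j,S_j,T_j$ are smooth, with supports in a fixed compact set. We have
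\[
\mu_j=\Delta^{-1}\dv\dv S_j+\Delta^{-1}\dv T_j .
\]
The first term tends to zero in measure, by the weak $(1,1)$ Calder\'on--Zygmund estimate. The second tends to zero in $L^1_{\rm loc}$, since it is the convolution of $T_j$ with a locally integrable kernel. As $\mu_j\ge-\sup\varphi$, dominated convergence gives $\int\mu_j^-\to0$. Together with $\int\mu_j\to0$, this proves the claim.

Hence $|\D_2^2(u_j-f)|(L)\to0$ for every compact $L\subseteq O$. Since the total masses converge, $\limsup_j\|u_j-f\|_2\le2\int_{\Omega\setminus L}|A|_2$. We conclude because $O$ has full measure in $\Omega$.
\end{proof}

\section{A Density Result for Unique Solutions}\label{sec:main}

\subsection{Definitions and the main result}

\begin{defn}
A point $g\in\SSS$ is \emph{exposed} if $F(\nu)=\{g\}$ for some $\nu\in\XX$.
\end{defn}

Exposed points are extremal. If $F(\nu)=\{g\}$ and $\|\nu\|=1$, then $tg$ is the only solution of $\min\{\|u\|:\langle\nu,u\rangle=t\}$ for each $t>0$. It is also the only minimizer of $\frac12(\langle\nu,u\rangle-y)^2+\lambda\|u\|$ when $\lambda>0$ and $y=t+\lambda$. Uniqueness is always understood in $\YY$, that is, modulo affine functions.

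\begin{thm}\label{thm:main}
Let $n\geq 2$, $f\in W^{2,1}(\Omega)$ and $\epsilon>0$. There are a measurement $\nu\in\XX$ and $y\in\RR$ such that the problem
\[
\min\{|\D^2_1u|(\Omega):\ \langle\nu,u\rangle=y\}
\]
has a unique solution $g\in\YY$, and
\[
|\D^2_1(g-f)|(\Omega)<\epsilon .
\]
More precisely, every point of $\SSS\cap W^{2,1}(\Omega)$ is a limit in norm of exposed points of $\BB$.
\end{thm}

\begin{rem}
On an interval, the extremal points are $\pm\frac12|x-t|$. They lie at distance $2$ from every point of $\SSS\cap W^{2,1}$, so the assumption $n\ge2$ is necessary.

In general one cannot take $g=f$. If $\nabla^2f$ is continuous and positive definite on an open set, then $\|f\pm t\varphi\|=\|f\|$ for every test function $\varphi$ supported there and all small $t$. So $f$ lies in an infinite-dimensional face. The theorem shows that such faces are destroyed by perturbations of arbitrarily small norm.
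\end{rem}

\begin{rem}
The measurement in Theorem \ref{thm:main} is a distribution $\dv\dv\sigma$ with $\sigma$ continuous, and it depends on $f$ and $\epsilon$. We do not know whether it can always be taken smooth; Theorem \ref{thm:smooth} gives smooth kernels in the convex case. The theorem makes no claim about a prescribed family of measurements, such as point evaluations in the plane.
\end{rem}

\subsection{Oscillating dual fields}
We begin with the algebraic part of the construction. Condition (b) below makes the matrices $A\pm H_i$ free of cost for a slightly modified dual matrix. Conditions (c) and (d) force every competitor to be parallel to $A$.

\begin{lem}\label{lem:alg}
Let $A\in\Sym$ have rank at least $2$, and let $\delta\in(0,1)$. For $i=1,\dots,n+1$ there are rank-one matrices $H_i\in\Sym$, continuous maps $\Psi_i^\pm:K\to K$ and sublinear functions $\phi_i:\Sym\to[0,\infty)$, together with a constant $C_A\geq0$, such that for all $S\in K$, $B\in\Sym$ and $t\in\RR$:
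\begin{enumerate}
\item[(a)] $|\Psi_i^\pm(S)-S|_\infty\le3\delta$;
\item[(b)] $e_{\Psi_i^\pm(S)}(A\pm H_i)\le C_A\,e_S(A)$;
\item[(c)] $e_{\Psi_i^-(S)}(B)\ge\phi_i(B)=\phi_i(B+tH_i)$;
\item[(d)] if $\sum_i\phi_i(B)=0$, then $B=\lambda A$ for some $\lambda\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r$ be the rank of $A$, and let $v$ be a unit eigenvector with eigenvalue $a\ne0$. For $w$ in the range of $A$ and close to $v$, set
\[
H_w:=\frac{Aw\otimes Aw}{w\cdot Aw}.
\]
Then $H_ww=Aw$, $\ker(A-H_w)=\ker A\oplus\RR w$ and $\ker(A+H_w)=\ker A$. The ranks of $A\pm H_w$ are thus independent of $w$. It follows that $\sgn(A\pm H_w)$ and the projections $P_w^\pm$ onto these kernels are continuous in $w$. By \eqref{eq:N},
\[
R_w^\pm(S):=\sgn(A\pm H_w)+P^\pm_wSP^\pm_w\in N(A\pm H_w).
\]
Since $H_v=a\,v\otimes v$, we have $N(A)\subseteq N(A\pm H_v)$, and so $R_v^\pm(S)=S$ on $N(A)$. We can therefore choose $w_1,\dots,w_{n+1}$ in the range of $A$, any $r$ of them linearly independent, so close to $v$ that $|R^\pm_{w_i}(S)-S|_\infty<\delta$ on $N(A)$.

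Write $H_i=H_{w_i}$ and $R_i^\pm=R^\pm_{w_i}$, and define
\begin{align*}
\Psi_i^\pm(S)&:=(1-\delta)\Big(S+\frac{\delta\,(R_i^\pm(S)-S)}{\max\{\delta,|R_i^\pm(S)-S|_\infty\}}\Big)+\delta\sgn(A\pm H_i),\\
\phi_i(B)&:=\delta\min_{t\in\RR}e_{\sgn(A-H_i)}(B+tH_i).
\end{align*}
The minimum is attained: as $H_iw_i\ne0$, the function $e_{\sgn(A-H_i)}$ is positive at $\pm H_i$. Properties (a) and (c) are immediate. The left side of (b) vanishes for $S$ in a neighbourhood of $N(A)$ in $K$. Outside this neighbourhood $e_S(A)$ is bounded away from zero, so (b) holds.

Suppose that $\phi_i(B)=0$ for all $i$, with minima attained at $t_i$. Then $B+t_iH_i$ vanishes on $\ker A\oplus\RR w_i$. So $B$ vanishes on $\ker A$, and $Bw_i=-t_iAw_i$. On the range of $A$, the map $A^{-1}B$ has at least $r+1$ eigenvectors in general position. Hence $B=\lambda A$ and $t_i=-\lambda$. Finally, $e_{\sgn(A-H_i)}(\lambda(A-H_i))=0$ and $A-H_i\ne0$ give $\lambda\ge0$.
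\end{proof}

The following compensated compactness statement, in the spirit of \cite{Tar}, says that a penalty imposed on thin strips is felt by the weak limit everywhere.

\begin{lem}\label{lem:osc}
Let $\xi$ be a unit vector, and let $\phi:\Sym\to[0,\infty)$ be sublinear and invariant under the addition of multiples of $\xi\otimes\xi$. Let $\chi\ge0$ be smooth and $1$-periodic, and let $0\le\varphi\in C_c^\infty(\Omega)$. If $u_j\in\BB$, $u_j\to u$ weakly$^*$ and $s_j\in\RR$, then
\[
\liminf_j\int\varphi(x)\chi(j\xi\cdot x+s_j)\,\phi(\mathrm d\D^2u_j)\ge\Big(\int_0^1\chi\Big)\int\varphi\,\phi(\mathrm d\D^2u).
\]
The same holds along subsequences.
\end{lem}
\begin{proof}
Choose coordinates in which $\xi$ is the first basis vector. Then $\phi$ is the support function of a compact convex set $L\subseteq\{P\in\Sym:P_{11}=0\}$. The last integral is the supremum of $\int\varphi P\cdot\dd\D^2u$ over smooth maps $P:\Omega\to L$. Fix such a $P$ and bound $\phi(\D^2u_j)$ from below by $P\cdot\D^2u_j$.

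By symmetry, each resulting term can be written with $k\ge2$ as
\[
\int\chi(jx_1+s_j)\,\varphi P_{kl}\dd(\partial_k\partial_lu_j)=-\int\chi(jx_1+s_j)\,\partial_k(\varphi P_{kl})\,\partial_lu_j\dd x .
\]
For suitable representatives, $\nabla u_j\to\nabla u$ in $L^1$. Also $\chi(jx_1+s_j)\to\int_0^1\chi$ weakly$^*$ in $L^\infty$. We pass to the limit, integrate by parts again and take the supremum over $P$.
\end{proof}

The next proposition is the core of the proof. It shows that a small multiple of any Hilbert--Schmidt excess $\Theta_\rho$ can be reproduced by nuclear norm excesses $E_{\sigma_j}$.

\begin{prop}\label{prop:sim}
Let $\|\nu\|=1$, $g\in F(\nu)$, $\rho\in C_0(\Omega;\Sym)$ with $|\rho|_2\le1$, and $\delta,\eta\in(0,1)$. There are $c\in(0,1)$ and sequences $\sigma_j\in C_0(\Omega;K)$, $g_j\in\YY$ such that:
\begin{enumerate}
\item $\|[\sigma_j]-\nu\|\le5\delta$ and $\limsup_j\|g_j-g\|\le\delta$;
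\item $\limsup_jE_{\sigma_j}(g_j)\le Cc\,(\Theta_\rho(g)+\eta)$, where $C$ depends only on $n$;
\item if $u_j\in\BB$ and $u_j\to u$ weakly$^*$ along a subsequence, then, along it,
\[
\liminf_jE_{\sigma_j}(u_j)\ge c\,(\Theta_\rho(u)-3\eta).
\]
\end{enumerate}
\end{prop}
\begin{proof}
The letter $C$ denotes constants depending only on $n$. Let $G$ be the density of the absolutely continuous part of $\D^2g$, and let $\Omega_2:=\{\operatorname{rank}G\ge2\}$.

\step1 We localize. For a.e.\ $x\in\Omega_2$, the matrix $A:=G(x)$ satisfies $|\D^2g-A\LL^n|_1(B_r(x))=o(r^n)$. Fix such a point, apply Lemma \ref{lem:alg} to $A$, and set $\hat A:=A/|A|_2$. By (d) and compactness, there is $M\ge1$ such that
\[
|B|_2-\hat A\cdot B\le M\sum_i\phi_i(B)+\eta|B|_1\qquad\text{for all }B\in\Sym.
\]
Let $b:=1-\rho(x)\cdot\hat A\in[0,2]$. If $|B|_2=1$, then
\[
2(1-\rho(x)\cdot B)=|\rho(x)-B|_2^2+1-|\rho(x)|_2^2\le4(1-\hat A\cdot B)+4b.
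\]
Consequently, on every small ball $Q$ centred at $x$ we have $|\rho-\rho(x)|_2\le\eta$ and
\begin{equation}\label{eq:local}
|B|_2-\rho\cdot B\le2M\sum_i\phi_i(B)+(2b+3\eta)|B|_1\qquad\text{for all }B\in\Sym.
\end{equation}

By Vitali's covering theorem, we choose finitely many disjoint balls $Q_l\subseteq\Omega$ of this kind, with centres $x_l$, such that $\int_{\Omega_2\setminus\bigcup_l Q_l}|G|_1\le\eta$. The data of $Q_l$ carry the index $l$, and $C_l:=C_{A_l}$. Taking the radii small, we also require that
\begin{equation}\label{eq:leb}
\epsilon_l:=|\D^2g-A_l\LL^n|_1(Q_l)\le\frac{\eta\,\mu_l}{2M_l(1+C_l)},\qquad\text{where }\mu_l:=|A_l|_1\LL^n(Q_l).
\end{equation}
In particular, $\mu_l/2\le|\D_1^2g|(Q_l)\le2\mu_l$ and $\sum_l\mu_l\le2$.

Set $\Lambda_l:=|A_l|_1+\sum_i|H_{l,i}|_1$, and choose $\kappa\in(0,\eta)$ with
\begin{equation}\label{eq:kappa}
\kappa\sum_lM_l\Lambda_l\LL^n(Q_l)\le\eta .
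\end{equation}
Take $\varphi_l\in C_c^\infty(Q_l;[0,1])$ with $\LL^n(Q_l\cap\{\varphi_l\ne1\})\le\kappa\LL^n(Q_l)$, and set $\varphi:=\sum_l\varphi_l$. From now on, $C_*$ denotes constants that may depend on the choices of this step, but not on later ones.

\step2 We construct a non-oscillating field $\tau$. Let $c\in(0,\delta/8)$ be small; it will be fixed at the end. By the definition of the quotient norm, there is $\sigma\in C_0(\Omega;K)$ with
\[
\|[\sigma]-\nu\|\le\delta\qquad\text{and}\qquad E_\sigma(g)\le c^2 .
\]
Define $\tau:=(1-\varphi)\rho+\sum_l\varphi_l(1-b_l/2)\sigma\in C_0(\Omega;K)$. Then
\begin{equation}\label{eq:etau}
e_\tau=(1-\varphi)e_\rho+\sum_l\varphi_l\Big(\big(1-\tfrac{b_l}2\big)e_\sigma+\tfrac{b_l}2|\cdot|_1\Big).
\end{equation}
Since $|B|_2-\rho\cdot B\le e_\rho(B)$, inequality \eqref{eq:local} gives, everywhere in $\Omega$,
\begin{equation}\label{eq:lowtau}
|B|_2-\rho\cdot B\le4e_\tau(B)+2\sum_{l,i}M_l\varphi_l\,\phi_{l,i}(B)+3\eta|B|_1 .
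\end{equation}
We claim that
\begin{equation}\label{eq:uptau}
E_\tau(g)\le c^2+C(\Theta_\rho(g)+\eta).
\end{equation}
We integrate the three terms of \eqref{eq:etau} against $\D^2g$. If $B$ has rank at most one, then $e_\rho(B)=|B|_2-\rho\cdot B$. By Alberti's theorem, the first term is therefore at most
\[
\Theta_\rho(g)+2\int_{\Omega_2}(1-\varphi)|G|_1\le\Theta_\rho(g)+2\eta+2\sum_l(\epsilon_l+\kappa\mu_l)\le\Theta_\rho(g)+C\eta .
\]
The second term is at most $c^2$. The third is at most
\[
\sum_lb_l\mu_l\le\sqrt n\sum_l\big(|A_l|_2-\rho(x_l)\cdot A_l\big)\LL^n(Q_l)\le\sqrt n\Big(\Theta_\rho(g)+\sum_l(2\epsilon_l+\eta\mu_l)\Big).
\]
This proves \eqref{eq:uptau}.

\step3 We introduce the strips. Set $\vartheta_l:=4(n+1)M_lc$, and take $c$ so small that $\vartheta_l\le1/8$ for all $l$. Let $\chi_l^-:\RR\to[0,1]$ be smooth and $1$-periodic, equal to $1$ on $[0,\vartheta_l]$, and supported modulo $1$ in an interval of length $(1+\kappa)\vartheta_l$. Let $\chi_l^+:=\chi_l^-(\cdot+1/2)$. These two functions have disjoint supports and the same mean. So there is a smooth $1$-periodic $\beta_l$ with $\beta_l''=\chi_l^+-\chi_l^-$.

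Write $H_{l,i}=h_{l,i}\,\xi_{l,i}\otimes\xi_{l,i}$ with $|\xi_{l,i}|=1$. For shifts $s_{l,i}\in[0,1]$, which will depend on $j$, define
\begin{align*}
\omega_{l,i}^\pm(x)&:=\varphi_l(x)\,\chi_l^\pm(j\xi_{l,i}\cdot x+s_{l,i}),\\
g_j(x)&:=g(x)+j^{-2}\sum_{l,i}h_{l,i}\,\varphi_l(x)\,\beta_l(j\xi_{l,i}\cdot x+s_{l,i}).
\end{align*}
Uniformly in $x$ and in the shifts,
\begin{equation}\label{eq:gj}
\nabla^2(g_j-g)=\sum_{l,i}(\omega^+_{l,i}-\omega_{l,i}^-)H_{l,i}+O(1/j),
\end{equation}
where the implicit constant may depend on $c$. In particular, $\limsup_j\|g_j-g\|\le C_*c$.

Let $T:=\sum_{l,i,\pm}\omega^\pm_{l,i}$, so that $T\le n+1$, and set
\[
\tilde\sigma_j:=\frac{(1-T)_+\,\sigma+\sum_{l,i,\pm}\omega_{l,i}^\pm\,\Psi_{l,i}^\pm(\sigma)}{\max\{1,T\}},\qquad
\sigma_j:=(1-4c)\tilde\sigma_j+4c\,\tau .
\]
Both formulas are convex combinations, so both fields belong to $C_0(\Omega;K)$. By (a), $|\sigma_j-\sigma|_\infty\le3\delta+8c\le4\delta$. Thus (1) holds if $C_*c\le\delta$.

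\step4 We prove (3), for any choice of the shifts. Since $e_S$ is nonnegative and affine in $S$, property (c) gives
\[
e_{\sigma_j}\ge4c\,e_\tau+\frac1{2(n+1)}\sum_{l,i}\omega^-_{l,i}\,\phi_{l,i}.
\]
We use the lower semicontinuity of $E_\tau$ for the first term and Lemma \ref{lem:osc} for the others. As $\int_0^1\chi_l^-\ge\vartheta_l$, we get
\[
\liminf_jE_{\sigma_j}(u_j)\ge4cE_\tau(u)+2c\sum_{l,i}M_l\int\varphi_l\,\phi_{l,i}(\mathrm d\D^2u).
\]
By \eqref{eq:lowtau}, the right side is at least $c(\Theta_\rho(u)-3\eta)$.

\step5 We choose the shifts and prove (2). Let $W_l:=Q_l\cap\{T>0\}$. Outside $\bigcup_lW_l$ we have $\tilde\sigma_j=\sigma$, so the contribution of this region to $E_{\tilde\sigma_j}(g_j)$ is at most $c^2+O(1/j)$. By \eqref{eq:gj}, the contribution of $W_l$ is at most
\begin{equation}\label{eq:Wl}
2|\D^2g-A_l\LL^n|_1(W_l)+\int_{W_l}e_{\tilde\sigma_j}\Big(A_l+\sum_i(\omega^+_{l,i}-\omega^-_{l,i})H_{l,i}\Big)\dd x+O(1/j).
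\end{equation}
Call $x\in W_l$ \emph{regular} if one of the weights $\omega^\pm_{l,i}(x)$ equals $1$ and all the others vanish. At regular points the integrand is at most $C_le_{\sigma(x)}(A_l)$, by (b). At the other points it is at most $2\Lambda_l$.

Let the shifts be independent and uniformly distributed. A fixed $x\in Q_l$ lies in $W_l$ with probability at most $C\vartheta_l$. If $\varphi_l(x)=1$, it is a non-regular point of $W_l$ with probability at most $C(\kappa\vartheta_l+\vartheta_l^2)$. Moreover, $\int_{Q_l}e_\sigma(A_l)\dd x\le c^2+2\epsilon_l$. The expectation of \eqref{eq:Wl} is thus at most
\[
C\vartheta_l\big(\epsilon_l+C_l(c^2+2\epsilon_l)+\Lambda_l(\kappa+\vartheta_l)\LL^n(Q_l)\big)+O(1/j).
\]
By \eqref{eq:leb} and \eqref{eq:kappa}, the sum over $l$ is at most $Cc\eta+C_*c^2+O(1/j)$. For each $j$ we fix shifts for which $E_{\tilde\sigma_j}(g_j)$ does not exceed its expectation.

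Finally, $E_{\sigma_j}\le E_{\tilde\sigma_j}+4cE_\tau$ and $E_\tau(g_j)\le E_\tau(g)+2\|g_j-g\|$. With \eqref{eq:uptau}, this yields
\[
\limsup_jE_{\sigma_j}(g_j)\le Cc\,(\Theta_\rho(g)+\eta)+C_*c^2 .
\]
As $C_*$ is independent of $c$ and $\sigma$, we conclude by choosing $c$ with $C_*c\le\min\{\delta,\eta\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\leavevmode

\step1 \emph{Let $\|\nu\|=1$ and $g\in F(\nu)$, with $\hat g\in\ext(\BB_2)$. For all $r,\epsilon>0$ there are $\nu'\in\XX$ and $g'\in F(\nu')$ such that $\|\nu'-\nu\|\le\epsilon$, $\|g'-g\|\le\epsilon$, and $d(u,g)<r$ for every $u\in F(\nu')$.}

We may assume that $\epsilon\le1/4$ and $2\epsilon\,d(g,0)<r$. Then the weak$^*$ compact set
\[
Z_0:=\{u\in\BB:\langle\nu,u\rangle\ge1-2\epsilon,\ d(u,g)\ge r\}
\]
contains no multiple of $g$. If $\|\nu'-\nu\|\le\epsilon$, every $u\in F(\nu')$ satisfies $\langle\nu,u\rangle\ge1-2\epsilon$. So the last requirement amounts to $F(\nu')\cap Z_0=\emptyset$, and we may assume that $Z_0$ is nonempty.

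On $Z_0$ we have $1/(2\sqrt n)\le\|u\|_2\le1$. It follows that the weak$^*$ closure $Z$ of $\{\hat u:u\in Z_0\}$ does not contain $\hat g$. For a small $\gamma>0$, Lemma \ref{lem:slice} gives $\rho$ and $m\in(0,2]$ with
\[
\Theta_\rho(g)\le\gamma m,\qquad\Theta_\rho\ge\frac m{2\sqrt n}\quad\text{on }Z_0 .
\]
Apply Proposition \ref{prop:sim} with $\delta=\epsilon/10$ and $\eta=\gamma m$. For large $j$, the function $\bar g_j:=g_j/\|g_j\|$ satisfies $\|\bar g_j-g\|\le3\delta$ and
\[
1-\langle\sigma_j,\bar g_j\rangle\le\alpha\beta,\qquad\text{where }\alpha:=C'cm\sqrt\gamma,\quad\beta:=\sqrt\gamma,
\]
and $C'$ depends only on $n$. Since $\|[\sigma_j]\|\le1$, Lemma \ref{lem:BR} provides $\nu_j$ and $g_j'\in F(\nu_j)$ with $\|\nu_j-[\sigma_j]\|\le\alpha$ and $\|g_j'-\bar g_j\|\le\beta$. If $\gamma$ is small, then $\|\nu_j-\nu\|\le\epsilon$ and $\|g'_j-g\|\le\epsilon$.

Every $u\in F(\nu_j)$ satisfies
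\[
\langle\sigma_j,u\rangle\ge\|\nu_j\|-\alpha\ge\|[\sigma_j]\|-2\alpha\ge1-3\alpha,
\]
so $E_{\sigma_j}(u)\le3\alpha$. Suppose that $F(\nu_j)$ meets $Z_0$ for infinitely many $j$. By compactness and Proposition \ref{prop:sim}(3),
\[
cm\Big(\frac1{2\sqrt n}-3\gamma\Big)\le3C'cm\sqrt\gamma .
\]
This is false for small $\gamma$. Hence $(\nu',g')=(\nu_j,g_j')$ works for large $j$.

\step2 \emph{If $\|\nu\|=1$, then any $\Theta_\rho$ attains its minimum over $F(\nu)$ at some $g$ with $\hat g\in\ext(\BB_2)$.}

The set of minimizers is nonempty, convex and weak$^*$ compact. Let $g$ be one of its extremal points, and suppose that $g=g_1+g_2$ with $\|g_1\|_2=\|g_2\|_2=\|g\|_2/2$. By \eqref{eq:rigid}, $\D^2g_i=\lambda_i\D^2g$ with $\lambda_i\ge0$ and $\lambda_1+\lambda_2=1$. Therefore
\[
\|g_1\|+\|g_2\|=1,\qquad\Theta_\rho(g_1)+\Theta_\rho(g_2)=\Theta_\rho(g).
\]
The first identity gives $g_i/\|g_i\|\in F(\nu)$. The second shows that both these points are minimizers. They must then equal $g$, so $g_1=g_2=g/2$.

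\step3 \emph{For every $\rho$, every $f\in\SSS$ and every $\epsilon>0$, there is an exposed point $g$ with $\Theta_\rho(g)<\Theta_\rho(f)+\epsilon$.}

Consider
\[
\Gamma:=\Big\{(\nu,t)\in\XX\times\RR:\ \|\nu\|=1,\ \min_{F(\nu)}\Theta_\rho\le t\Big\}.
\]
By compactness of $\BB$ and lower semicontinuity of $\Theta_\rho$, this set is closed, hence a complete metric space. Choose a unit measurement that nearly attains its norm at $f$, and apply Lemma \ref{lem:BR}. Since $\Theta_\rho$ is Lipschitz, we find that $\Gamma$ contains a point with $t<\Theta_\rho(f)+\epsilon$.

For $k\ge1$, let $\Gamma_k$ be the set of $(\nu,t)\in\Gamma$ such that $F(\nu)$ has $d$-diameter less than $1/k$. It is open in $\Gamma$, by compactness of $\BB$. To see that it is dense, fix $(\nu,t)\in\Gamma$ and take $g$ from Step 2. Apply Step 1 with $r=1/(3k)$ and an arbitrarily small tolerance $\epsilon'$. We get $\Theta_\rho(g')\le t+2\epsilon'$, and so $(\nu'/\|\nu'\|,t+2\epsilon')\in\Gamma_k$.

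By Baire's theorem, $\bigcap_k\Gamma_k$ contains a point $(\nu,t)$ with $t<\Theta_\rho(f)+\epsilon$. The only element of $F(\nu)$ is the required exposed point.

\step4 By Lemma \ref{lem:poly}, it suffices to approximate $f\in\mathcal P$ with $\|f\|=1$. For large $j$, apply Lemma \ref{lem:slice} to $\hat f$ and to the set
\[
Z_j:=\{u\in\BB_2:d(u,\hat f)\ge1/j\},
\]
with $\gamma=1/\sqrt n$. We obtain $\rho_j$ and $m_j$ with $\Theta_{\rho_j}(f)\le\Theta_{\rho_j}(\hat f)<m_j/\sqrt n$. Step 3 gives an exposed point $g_j$ with $\Theta_{\rho_j}(g_j)<m_j/\sqrt n$.

Since $\|g_j\|_2\ge1/\sqrt n$, we have $1-\langle\rho_j,\hat g_j\rangle<m_j$. Hence $\hat g_j\notin Z_j$. Thus $\hat g_j\to\hat f$ weakly$^*$, and $\|\hat g_j\|_2=\|\hat f\|_2=1$. By Lemma \ref{lem:strong}, the convergence holds in norm. Normalizing in $\|\cdot\|$, we conclude that $\|g_j-f\|\to0$.\hfill$\square$

\section{Smooth Measurements}\label{sec:smooth}

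For convex targets, an explicit construction gives a smooth kernel. Its Step 2 uses the rigidity of polyhedral convex functions whose cells meet three at a time, an idea going back to \cite{Joh,Bro}.

\begin{thm}\label{thm:smooth}
Let $D$ be a ball with $\bar D\subseteq\Omega$. Let $f$ be of class $C^2$, with positive definite Hessian, in a neighbourhood of $\bar D$. For every $\epsilon>0$ there are $\nu\in C_c^\infty(\Omega)$, orthogonal to affine functions, and a function $g$ with bounded Hessian such that $F(\nu)=\{g/\|g\|\}$ and
\[
\LL^n(D\cap\{g\ne f\})<\epsilon,\qquad|\D_1^2(g-f)|(D)<\epsilon .
\]
\end{thm}
\begin{proof}
We may take $D=B_1(0)$. Fix $R>1$ such that $\bar B_R\subseteq\Omega$ and $aI\le\nabla^2f\le a'I$ near $\bar B_R$, with $a>0$.

\step1 We surround $f$ with a cone. Let $k(x):=M(|x|-(1+R)/2)$. Choose $M>\max_{\bar B_R}|\nabla f|$ so large that $k<f$ on $\bar B_1$ and $k>f$ on $\partial B_R$. Set
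\[
V:=\{x\in B_R:f>k\},\qquad\Sigma:=\partial V,\qquad W:=B_R\setminus\bar V .
\]
Since $k-f$ has positive radial derivative, $\Sigma$ is a $C^2$ radial graph, and $V,W$ are connected.

We may assume that $k|_\Sigma$ is not the restriction of an affine function. Suppose instead that $k=\ell$ on $\Sigma$, with $\ell$ affine. The function $k-\ell$ is affine along rays and is nonzero at the origin, since otherwise it would vanish identically. So it has exactly one zero on each ray. Fix a small open piece $\Sigma_0\subseteq\Sigma$ that is not contained in a hyperplane. Add to $f$ a $C^2$-small bump that is positive at some point of $\Sigma$ and vanishes near $\Sigma_0\cup\bar B_1\cup\partial B_R$. The new surface contains $\Sigma_0$ and a point where $k\ne\ell$, so it has the required property. We adjust $a,a'$ accordingly.

\step2 We insert a rigid network of flat cells. By Lemma \ref{lem:net}, there is a connected, dense, open set $U\subseteq V$ with $\int_U(1+2\Delta f)<\epsilon$. Let $\ell_y$ be the affine function tangent to $f$ at $y$. On $\bar B_R$,
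\begin{equation}\label{eq:tangent}
\tfrac a2|x-y|^2\le f(x)-\ell_y(x)\le\tfrac{a'}2|x-y|^2 .
\end{equation}
Fix $\kappa>0$ with $a'\kappa^2<a/4$. Choose a set $P\subseteq U$, locally finite in $U$, with $\dist(x,P)\le\kappa\dist(x,\partial U)$ for all $x\in U$.

The points $(\nabla f(y),\ell_y(0))\in\RR^{n+1}$ lie on the graph of minus the Legendre transform of $f$, which is strictly concave. No three of them are collinear, and every $2$-plane meets this graph in a nowhere dense set. Starting with a finer set $P$ and moving its points slightly, one at a time, we can therefore ensure that no four of the $\ell_y$, $y\in P$, lie in an affine $2$-plane. Define
\[
G:=\sup\{\ell_y:\ y\in P\cup(\bar B_R\setminus U)\}.
\]
This function is convex, has Lipschitz constant less than $M$, and equals $f$ on $\bar B_R\setminus U$. By \eqref{eq:tangent}, near each point of $U$ it is the maximum of finitely many $\ell_y$ with $y\in P$.

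For $y\in P$, the cell $Q_y:=\{x\in\bar B_R:G=\ell_y\}$ is compact, convex and contained in $U$, and $y$ is an interior point of it. These cells are polytopes, and they form a locally finite face-to-face subdivision of $U$. By the choice of $P$, each $(n-2)$-dimensional face belongs to exactly three cells.

We claim that, if $h$ is continuous on $\bar V$ and equals an affine function $a_y$ on each $Q_y$, then
\begin{equation}\label{eq:network}
h-\lambda G\quad\text{is affine on $\bar V$ for some }\lambda\in\RR .
\end{equation}
If $Q_y$ and $Q_z$ share a facet, then $a_y-a_z=\lambda_{yz}(\ell_y-\ell_z)$ for some number $\lambda_{yz}$. Sum these identities over the three facets around an $(n-2)$-dimensional face. As the three functions $\ell_y$ involved are not collinear, the three coefficients coincide. The facets of a polytope are connected through its $(n-2)$-dimensional faces. The cells are connected through facets, because $U$ is connected. So all the $\lambda_{yz}$ are equal. This proves \eqref{eq:network} on $U$, and hence on $\bar V$ by continuity.

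\step3 We define $g:=\max\{G,k\}$ on $B_R$, and extend it by the constant $k_R:=k|_{\partial B_R}$. Then $g=G$ on $\bar V$ and $g=k$ on $W$. In particular, $g=f$ on $D\setminus U$.

Almost everywhere in $B_R\setminus U$ we have $\nabla G=\nabla f$. By locality of approximate differentials \cite{AFP}, the absolutely continuous parts of the two Hessians agree there. As $G$ is convex,
\[
\D^2G=1_{B_R\setminus U}\nabla^2f\,\LL^n+\mu\qquad\text{on }B_R,
\]
with $\mu$ positive semidefinite. Since $G=f$ near $\partial B_R$, we have $\operatorname{tr}\mu(B_R)=\int_U\Delta f$. Hence $|\D_1^2(G-f)|(B_R)\le2\int_U\Delta f$, and both estimates of the theorem follow.

\step4 We construct the measurement. Choose smooth functions $\psi,\zeta:\RR^n\to[0,1]$, with $\zeta\in C_c^\infty(\Omega)$, such that
\[
\{\psi=0\}=\bar V,\qquad\{\psi=1\}=\RR^n\setminus B_R,\qquad\{\zeta=1\}=\bar B_R\setminus\bigcup_{y\in P}\operatorname{int}Q_y .
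\]
Set
\[
\sigma:=\zeta\Big(I-2\psi\,\frac{x\otimes x}{|x|^2}\Big)\in C_c^\infty(\Omega;K),\qquad\nu:=\dv\dv\sigma .
\]
The measure $\D^2g$ is concentrated on $\{\zeta=1\}$. It is positive semidefinite in $B_R$ and annihilates $x$ in $W$. On $\partial B_R$ its polar is a negative multiple of $x\otimes x$. Therefore $E_\sigma(g)=0$. It follows that $\|\nu\|=1$ and $F(\nu)=\{h\in\SSS:E_\sigma(h)=0\}$.

Let $h\in F(\nu)$. Then $\D^2h=0$ on $\{\zeta<1\}$. So $h$ is affine on each cell, and we may assume that $h=0$ on the connected set $\Omega\setminus\bar B_R$. In $B_R$, the matrix $\sigma$ does not have the eigenvalue $-1$. Hence $h$ is convex, and thus continuous, in $B_R$.

In $W$, the radial eigenvalue of $\sigma$ lies in $(-1,1)$, so $(\D^2h)x=0$. This means that $x\cdot\nabla h-h$ is constant in $W$. The trace of $h$ on $\partial B_R$ vanishes, and integration along rays gives $h=\lambda'(k-k_R)$ in $W$ for some $\lambda'\in\RR$.

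By \eqref{eq:network}, $h-\lambda g$ is affine on $\bar V$. Comparing the two expressions on $\Sigma$, we see that $(\lambda-\lambda')k|_\Sigma$ is the restriction of an affine function. By Step 1, $\lambda=\lambda'$. Now $h-\lambda(g-k_R)$ is affine on $\bar V$ and vanishes on $\Sigma$, so it vanishes identically. Thus $h$ is a multiple of $g$ in $\YY$, and $h=g/\|g\|$.
\end{proof}

\section{Extremal Points of the Unit Ball}\label{sec:ext}

For extremal points, the restriction to $W^{2,1}$ in Theorem \ref{thm:main} can be removed. When $\Omega=(0,1)^n$, let $\EE$ be the set of CPWL extremal points of $\BB$, and let $\overline\EE$ be its closure for the distance $d$. We recall the inclusion
\begin{equation}\label{eq:known}
\ext(\BB)\subseteq\overline\EE .
\end{equation}
It is proved in \cite[Theorem 25]{AABU} for $n=2$. For general $n$, it is reduced there to the density theorem later established in \cite{ABC}. We use it only for item (3) below.

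\begin{thm}\label{thm:ext}
Let $n\ge2$.
\begin{enumerate}
\item In the norm topology, $\ext(\BB)$ is a dense $G_\delta$ subset of $\SSS$, and $\ext(\BB)\cap W^{2,1}(\Omega)$ is a dense $G_\delta$ subset of $\SSS\cap W^{2,1}(\Omega)$.
\item Every $f\in\YY$ with $\|f\|<1$ is a convex combination of two extremal points of $\BB$.
\item If $\Omega=(0,1)^n$, then $\overline\EE=\BB$.
\end{enumerate}
\end{thm}
\begin{proof}
The sets
\[
N_k:=\{u\in\BB:\ u\pm h\in\BB\text{ for some $h\in\YY$ with }d(h,0)\ge1/k\}
\]
are weak$^*$ compact, and their union is $\BB\setminus\ext(\BB)$. So $\ext(\BB)$ is a $G_\delta$ set in the norm topology. We prove density in the first two steps.

\step1 Let the domain be a ball $V$. Call $u\in W^{2,1}(V)$ \emph{rigid} if it is not affine and $u/\|u\|$ is extremal. We claim that rigid functions are residual in $W^{2,1}(V)$. The set of non-affine $u$ with $u/\|u\|\notin N_k$ is open, so it suffices to show that it is dense.

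We may take $V=B_1(0)$. Given $f\in W^{2,1}(V)$ and $\epsilon>0$, Theorem \ref{thm:main} provides a positive multiple $g$ of an extremal point with $\|g-f\|<\epsilon$. Let $T_tu(x):=u_t((1-t)x)$, where $u_t$ is the mollification of $u$ at scale $t$. Then $T_tu\in W^{2,1}(V)$ and $\|T_tu\|\le(1-t)^{2-n}\|u\|$. As $t\to0$, we have $T_tg\to g$ weakly$^*$ and $T_tf\to f$ in norm.

By lower semicontinuity, $\|T_tg\|\to\|g\|$. Hence $T_tg/\|T_tg\|\notin N_k$ for small $t$. Also $\|T_tg-f\|<\epsilon$ for small $t$. After adding an affine function to $T_tg$, the Poincar\'e inequality proves the claim.

\step2 Let $f\in\YY$ and $\epsilon>0$. Take $U\subseteq\Omega$ from Lemma \ref{lem:net}, with $|\D_1^2f|(U)<\epsilon$. We first smooth $f$ in $U$. Let $\{\psi_i\}_{i\ge1}\subseteq C_c^\infty(U)$ be a locally finite partition of unity, and set
\[
f':=f+\sum_i\big((\psi_if)_{t_i}-\psi_if\big).
\]
The measure $\D^2(\psi_if)-\psi_i\D^2f$ has an $L^1$ density. So, for $t_i$ small, the $i$-th term has HTV at most $2\int\psi_i\dd|\D_1^2f|+2^{-i}\epsilon$ and $L^1$ norm at most $2^{-i}$. We also keep the supports locally finite in $U$. Then $f'$ is smooth in $U$ and $\|f'-f\|\le3\epsilon$. If $f\in W^{2,1}(\Omega)$, we simply take $f':=f$.

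Let $V\Subset U$ be a ball with rational centre and radius. The map $w\mapsto(f'+w)|_V$ from $W^{2,1}(\Omega)$ to $W^{2,1}(V)$ is continuous and surjective, hence open. By Step 1 and Baire's theorem, there is $w\in W^{2,1}(\Omega)$ with $\|w\|<\epsilon$ such that $g:=f'+w$ is rigid on every such ball.

Suppose that $g=g_1+g_2$ with $\|g\|=\|g_1\|+\|g_2\|$. Then $|\D_1^2g|=|\D_1^2g_1|+|\D_1^2g_2|$ as measures. On each ball $V$ as above, rigidity gives $g_1=\lambda_Vg+a_V$ with $a_V$ affine. Since $g$ is not affine on any open subset of $U$, the pairs $(\lambda_V,a_V)$ agree on overlapping balls. As $U$ is connected, $g_1-\lambda g-a$ vanishes in $U$ for a single pair $(\lambda,a)$.

This function belongs to $W^{1,1}(\Omega)$. On almost every line parallel to the first axis, it is continuous and vanishes on a dense set. So it vanishes a.e.\ in $\Omega$. Thus $g/\|g\|$ is extremal. Since $\|g-f\|\le4\epsilon$, item (1) follows.

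\step3 Let $\|f\|<1$. For $g\in\SSS$, let $J(g)$ be the other point where the line through $f$ and $g$ meets $\SSS$. The Minkowski functional of $\BB-f$ is continuous, so $J$ is a continuous involution of the complete metric space $\SSS$. By (1) and Baire's theorem, there is $g$ such that both $g$ and $J(g)$ are extremal. This proves (2).

\step4 By (1) and \eqref{eq:known}, $\SSS\subseteq\overline\EE$. Let $u\in\BB$, and choose $h_j\in\SSS$ with $d(h_j,0)\to0$, for instance concentrating bumps. There are $t_j\in[0,2]$ with $u+t_jh_j\in\SSS$, and these points converge to $u$ for $d$. This proves (3).
\end{proof}

\end{document}
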